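\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\title{A Short Proof of Fast Random Generation in Finite Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\newcommand{\E}{\operatorname{E}}
\newcommand{\calR}{\mathcal{R}}
\newcommand{\inv}{^{-1}}
\newcommand{\gen}[1]{\langle #1\rangle}
\newcommand{\norm}[1]{\lVert #1\rVert}

\begin{document}

\maketitle

\begin{abstract}
Cooperman's theorem states that, after $O(\log^2|G|+|S|\log|G|)$ group
operations, $\varepsilon$-uniform elements of a black box group
$G=\gen{S}$ can be drawn for $O(\log(1/\varepsilon)\log|G|)$ operations
each. We give a short, self-contained proof. The algorithm is one loop:
extend the list of generators by a random subproduct of the whole list,
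do this $O(\log|G|)$ times, and discard the generators. The analysis is
one inequality: in expectation, every step multiplies the squared
$\ell^2$ distance to the uniform distribution by at most $1-1/384$.
The inequality holds however large or small that distance is, so
Markov's inequality finishes the argument.
\end{abstract}

\section{Introduction}

Most randomized algorithms for finite groups need a supply of nearly
uniform elements from a group known only through its generators. The
usual setting is that of a \emph{black box group}. Elements are bit
strings, an oracle performs the group operations, and the cost of an
algorithm is the number of oracle calls. Matrix groups over finite
fields and permutation groups are the main examples.

The main theorem of Cooperman~\cite[Theorem~7.3]{Coo02} provides such a
supply. For $G=\gen{S}$, a Monte Carlo precomputation of
$O(\log^2|G|+|S|\log|G|)$ operations yields an $\varepsilon$-uniform
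random variable that can be sampled in $O(\log(1/\varepsilon)\log|G|)$
operations. If $|G|$ is unknown, a known upper bound $L$ takes its place.

This paper proves that theorem from the triangle, Cauchy--Schwarz and
Markov inequalities. The bounds obtained are slightly stronger. The
precomputation fails with probability at most $1/L$, and a sample costs
$O(\log L+\log(1/\varepsilon))$ operations.

Throughout, $G$ is a finite group of order $n$ and $S$ is a list of
generators. Lower case letters such as $g$ and $x$ denote group
elements. The letters $X$, $Y$ and $\calR_i$ denote random variables
on~$G$, and $E,E_1,E_2,\ldots$ denote independent uniform bits. The
factors in a product of random variables are always independent.

\subsection{Previous work}

Erd\H{o}s and R\'enyi~\cite{ER65} showed by a second moment computation
that the \emph{cube} $g_1^{E_1}\cdots g_t^{E_t}$ is nearly uniform when
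$g_1,\ldots,g_t$ are $O(\log n)$ uniformly random elements. Babai and
Szemer\'edi~\cite{BS84} built cubes from generators, nondeterministically,
by repeated doubling. Babai~\cite{Bab91} gave the first polynomial time
sampler, which takes $O(\log^5 n)$ operations.

Cooperman~\cite{Coo02} introduced the Fibonacci cube algorithm, in which
the cube built so far supplies its own next element, and he measured
progress by the $\ell^2$ norm. Both ideas are used here. His analysis
decomposes the distribution in a case analysis and uses a structure
theorem for approximately closed sets and Chernoff's bound. It gives a
lower bound on each probability, and a second stage supplies the upper
bound.

The closest work, and the simplest earlier proof known to us, is
Dixon's~\cite{Dix08}. He starts from the cube on $S$, draws each new
element from $Z\inv\overline Z$, where $Z$ and $\overline Z$ are
independent copies of the current cube, and proves that
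$Z\inv\overline Z$ is $1/4$-uniform with high probability after
$O(\log n)$ steps. His argument is a dichotomy: either
$Z\inv\overline Z$ is already nearly uniform, or the norm of $Z$ has a
constant chance of dropping by a constant factor. A tail estimate then
counts the successful steps.\footnote{The outline of Dixon's argument is
given from memory and for attribution only. Nothing below depends on it.}
The idea of studying the elements whose translation hardly moves the
cube, and of controlling their products by the triangle inequality, is
taken from that proof. The disjoint translate used in
Lemma~\ref{lem:escape} is a standard device for product sets; compare
Freiman~\cite{Fre73} and Olson~\cite{Ols84}.

Two changes shorten the proof.
\begin{enumerate}
\item We measure progress, and also the meaning of ``hardly moves'',
relative to the current \emph{distance from uniform} rather than the
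norm. On this scale some element always moves the cube appreciably. The
terminal alternative of the dichotomy therefore never occurs, and there
are no successful steps to count. The upper and lower bounds on each
probability come together, to any accuracy.
\item We \emph{count} the elements that hardly move the cube, and then
apply Cauchy--Schwarz. This shows that they are escaped by any
distribution that has no larger norm and avoids proper subgroups. So
$Z\inv\overline Z$ is not needed, and the generators can stay out of the
cube. No further stage is needed to make the cost of a sample
independent of~$|S|$.
\end{enumerate}

A different approach is the product replacement
algorithm~\cite{CLMNO95}. Marcinkowski and Mizerka~\cite{MM25} prove,
through a computer-assisted spectral gap, that a variant with an
accumulator mixes in total variation in $O(|S|^2\log n)$ steps when
$|S|>5$.

\subsection{Outline of contents}

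Section~\ref{sec:prelim} contains three routine lemmas.
Section~\ref{sec:reduction} proves the one-step inequality,
Theorem~\ref{thm:step}. Section~\ref{sec:algorithm} states the algorithm
and iterates the inequality to obtain the main result,
Theorem~\ref{thm:main}. Section~\ref{sec:original}, which is not needed
for the main result, applies the same argument to Cooperman's original
algorithm. No result from the papers cited above is assumed.

\section{Preliminaries}
\label{sec:prelim}

\subsection{Random subproducts and $\varepsilon$-uniform random variables}

The two lemmas of this subsection are known. The first is due to Babai,
Cooperman, Finkelstein, Luks and Seress~\cite{BCFLS91}, and the second
appears in~\cite{Coo02}.

\begin{definition}
The \emph{random subproduct} of a list $h_1,\ldots,h_m$ is the random
variable $h_1^{E_1}\cdots h_m^{E_m}$. For the empty list it is the
identity.
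\end{definition}

\begin{lemma}[random subproduct]
\label{lem:subproduct}
If $h_1,\ldots,h_m$ generate $G$ and $H$ is a proper subgroup, then their
random subproduct lies in $H$ with probability at most $1/2$.
\end{lemma}

\begin{proof}
Let $j$ be the last index with $h_j\notin H$. Fix
$E_1,\ldots,E_{j-1}$, and let $w$ be the product of the first $j-1$
factors. The subproduct lies in $H$ exactly when $wh_j^{E_j}$ does, and
$w$ and $wh_j$ cannot both lie in~$H$.
\end{proof}

\begin{definition}
We call $X$ \emph{$\varepsilon$-uniform} if
$|\Pr(X=x)-1/n|\le\varepsilon/n$ for every $x\in G$.
\end{definition}

\begin{lemma}[products]
\label{lem:product}
If $X$ is $\alpha$-uniform and $Y$ is $\beta$-uniform, then $XY$ is
$\alpha\beta$-uniform.
\end{lemma}

\begin{proof}
We have
\[
\Pr(XY=z)-\frac1n=\sum_{x\in G}
 \Bigl(\Pr(X=x)-\frac1n\Bigr)\Bigl(\Pr(Y=x\inv z)-\frac1n\Bigr),
\]
and each of the $n$ terms is at most $\alpha\beta/n^2$ in absolute value.
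\end{proof}

\subsection{The $\ell^2$ norm}

Give the real functions on $G$ the inner product
$\langle f,f'\rangle=\sum_x f(x)f'(x)$ and its norm. Left and right
translations preserve this norm. If $X$ has density $p(x)=\Pr(X=x)$, put
\[
\norm{X}=\norm{p},\qquad
\Delta(X)=\sum_{x\in G}\Bigl(p(x)-\frac1n\Bigr)^2=\norm{X}^2-\frac1n .
\]
The density of $YX$ is an average of left translates of $p$, so
\begin{equation}
\label{eq:monotone}
\norm{YX}\le\norm{X}.
\end{equation}

\begin{lemma}
\label{lem:d}
Let $X$ have density $p$, let $p_g(x)=p(xg\inv)$ be the density of $Xg$,
and put $d(g)=\norm{p-p_g}$.
\begin{enumerate}
\item[(i)] $d(g\inv)=d(g)$ and $d(gh)\le d(g)+d(h)$.
\item[(ii)] $\Delta(Xg^E)=\Delta(X)-d(g)^2/4$.
\item[(iii)] The numbers $c(g)=\norm{X}^2-d(g)^2/2$, for $g\in G$, are
nonnegative and have sum~$1$. In particular, the mean of $d(g)^2$ over
$G$ is $2\Delta(X)$.
\end{enumerate}
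\end{lemma}

\begin{proof}
Translating by $h$ gives $\norm{p_h-p_{gh}}=d(g)$. Now (i) follows by
taking $h=g\inv$, and by the triangle inequality. The density of $Xg^E$
is $(p+p_g)/2$, so (ii) is the parallelogram law. For (iii), expanding
$d(g)^2$ gives $c(g)=\langle p,p_g\rangle\ge0$, and
$\sum_g\langle p,p_g\rangle=\sum_x p(x)\sum_g p(xg\inv)=1$.
\end{proof}

\section{Reduction of the distance from uniform}
\label{sec:reduction}

By Lemma~\ref{lem:d}(ii), appending $g$ to a cube makes good progress
unless $d(g)$ is small. We show that the elements with small $d(g)$ are
easy to avoid.

\begin{definition}
For $X$ with $\Delta(X)>0$, the set of \emph{near-periods} of $X$ is
\[
B=\{g\in G\colon\ d(g)^2<\Delta(X)/16\}.
\]
\end{definition}

\begin{lemma}[escape]
\label{lem:escape}
If $B$ generates $G$, then $\Pr(Y\in B)<5/6$ for every $Y$ with
$\norm{Y}\le\norm{X}$.
\end{lemma}

\begin{proof}
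The set $B$ contains the identity and is closed under inverses. Let
$B^k$ be the set of products of $k$ elements of~$B$. By
Lemma~\ref{lem:d}(i),
\begin{equation}
\label{eq:ball}
d(g)^2<k^2\Delta(X)/16\qquad\text{for } g\in B^k .
\end{equation}
The mean of $d(g)^2$ over $G$ is $2\Delta(X)$, so $B^2\ne G$. Hence
$B^3\ne B^2$, since otherwise $B^k=B^2$ for all $k\ge2$ and $B$ would
not generate~$G$. Choose $x\in B^3\setminus B^2$. Then $xB\subseteq B^4$.
Also $xB$ is disjoint from $B$, because $xb=b'$ would give
$x=b'b\inv\in B^2$.

Since $\Delta(X)\le\norm{X}^2$, inequality~\eqref{eq:ball} gives
$c(g)\ge\frac{31}{32}\norm{X}^2$ on $B$ and $c(g)\ge\frac12\norm{X}^2$
on~$xB$. Summing over these two sets and using Lemma~\ref{lem:d}(iii),
we get $\frac{47}{32}|B|\,\norm{X}^2\le1$. By Cauchy--Schwarz,
\[
\Pr(Y\in B)^2\le|B|\,\norm{Y}^2\le|B|\,\norm{X}^2
\le\frac{32}{47}<\Bigl(\frac56\Bigr)^2. \qedhere
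\]
\end{proof}

\begin{theorem}
\label{thm:step}
Suppose that $\norm{Y}\le\norm{X}$ and that $\Pr(Y\in H)\le1/2$ for every
proper subgroup $H$ of~$G$. Then
\[
\sum_{g\in G}\Pr(Y=g)\,\Delta(Xg^E)\le\Bigl(1-\frac1{384}\Bigr)\Delta(X).
\]
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:d}(ii), $\Delta(Xg^E)\le\Delta(X)$ for every $g$, so we
may assume $\Delta(X)>0$. For $g\notin B$ the decrease is at least
$\Delta(X)/64$. Finally, $\Pr(Y\notin B)\ge1/6$. This is
Lemma~\ref{lem:escape} if $B$ generates $G$, and otherwise it follows
from the hypothesis with $H=\gen{B}$.
\end{proof}

\section{Cube algorithm for $\varepsilon$-uniform random generation}
\label{sec:algorithm}

\subsection{Algorithm}

\begin{tabbing}
\quad\=\quad\=\kill
\textbf{Algorithm Subproduct-Cube}\\
INPUT: generators $S=(s_1,\ldots,s_m)$ of $G$, and a length $t$\\
\> For $i=1$ to $t$\\
\>\> Draw $g_i$ from the random subproduct of
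     $s_1,\ldots,s_m,g_1,\ldots,g_{i-1}$\\
OUTPUT: the list $g_1,\ldots,g_t$
\end{tabbing}

Every draw uses fresh bits. For a fixed list $g_1,\ldots,g_i$, let
\[
\calR_i=g_1^{E_1}\cdots g_i^{E_i}.
\]
The output list represents the random variable $\calR_t$, which can be
sampled with at most $t$ multiplications. The number $\Delta(\calR_i)$
depends only on the list. In the rest of this section, the expectation
$\E$ and the probability of failure refer to the random choice of the
list.

\subsection{Proof}

\begin{lemma}
\label{lem:main}
For all $t\ge0$ and $\varepsilon>0$, the probability that $\calR_t$ fails
to be $\varepsilon$-uniform is at most $(n/\varepsilon)^2e^{-t/384}$.
\end{lemma}

\begin{proof}
Fix $g_1,\ldots,g_{i-1}$. The element $g_i$ is drawn from
$Y=T\calR_{i-1}$, where $T$ is the random subproduct of~$S$.
By~\eqref{eq:monotone} and Lemma~\ref{lem:subproduct},
Theorem~\ref{thm:step} applies to $Y$ and $X=\calR_{i-1}$. Averaging over
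$g_1,\ldots,g_{i-1}$ gives
\[
\E\Delta(\calR_i)\le(1-1/384)\,\E\Delta(\calR_{i-1}).
\]
Since $\Delta(\calR_0)<1$, it follows that
$\E\Delta(\calR_t)\le e^{-t/384}$. If $\calR_t$ is not
$\varepsilon$-uniform, then one term of the sum defining
$\Delta(\calR_t)$ already exceeds $(\varepsilon/n)^2$. Markov's
inequality gives the bound.
\end{proof}

\begin{theorem}
\label{thm:main}
Let $G=\gen{S}$ be a black box group, and let $L\ge2$ be a known upper
bound on~$|G|$. In $O(\log^2L+|S|\log L)$ group operations one can
construct a list of elements that, with probability at least $1-1/L$,
has the following property. For every $0<\varepsilon\le1/2$, it yields an
$\varepsilon$-uniform random variable on $G$ that can be sampled in
\[
O\bigl(\log L+\log(1/\varepsilon)\bigr)
\;\subseteq\;O\bigl(\log(1/\varepsilon)\log L\bigr)
\]
group operations. The implied constants are absolute. If $|G|\ge2$ is
known, one may take $L=|G|$.
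\end{theorem}

\begin{proof}
Run the algorithm with $t=\lceil1920\ln L\rceil$. Step $i$ takes at most
$|S|+i-1$ multiplications, for a total of at most $t|S|+t^2/2$. By
Lemma~\ref{lem:main}, $\calR_t$ is $(1/L)$-uniform except with
probability at most $L^4e^{-t/384}\le1/L$.

Suppose that it is, and let $k=\lceil\ln(1/\varepsilon)/\ln L\rceil$. By
Lemma~\ref{lem:product}, a product of $k$ independent copies of $\calR_t$
is $L^{-k}$-uniform, and hence $\varepsilon$-uniform. Sampling it takes
at most $kt=O(\log L+\log(1/\varepsilon))$ multiplications.
\end{proof}

\begin{remark}
Replacing $t$ by $jt$, for an integer $j\ge1$, lowers the probability of
failure to at most $L^{4-5j}\le L^{-j}$. This is the error reduction that
Cooperman obtains from Chernoff's bound.
\end{remark}

\section{The original Fibonacci cube algorithm}
\label{sec:original}

Cooperman's algorithm~\cite[Section~6.1]{Coo02} starts from the identity.
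At each step it changes the current cube $X$ by one of three moves,
chosen with fixed positive probabilities $\pi_1,\pi_2,\pi_3$:
\begin{enumerate}
\item to $Xg^E$, with $g$ drawn from $X$;
\item to $g^EX$, with $g$ drawn from $X$;
\item to $Xg^E$, with $g$ drawn from the random subproduct of $S$.
\end{enumerate}
It ends by forming $X\inv\overline X$, with $\overline X$ an independent
copy of $X$, and passes this to a second stage. Both of these final steps
can be omitted.

\begin{corollary}
Let $\kappa=\min(\pi_1/384,\,\pi_3/128)$. After $t$ moves, the cube is
$\varepsilon$-uniform except with probability at most
$(n/\varepsilon)^2e^{-\kappa t}$.
\end{corollary}

\begin{proof}
By~\eqref{eq:monotone} and Lemma~\ref{lem:d}(ii), no move increases
$\Delta(X)$. Suppose $\Delta(X)>0$. If $B$ generates $G$, then move~1
selects $g\notin B$ with probability at least $1/6$, by
Lemma~\ref{lem:escape} with $Y=X$. Otherwise move~3 does so with
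probability at least $1/2$, by Lemma~\ref{lem:subproduct}. Either event
lowers $\Delta(X)$ by at least $\Delta(X)/64$. So each step multiplies
the expectation of $\Delta$ by at most $1-\kappa$, and the proof ends as
in Lemma~\ref{lem:main}.
\end{proof}

\section{Conclusion}

In the Erd\H{o}s--R\'enyi setting, a uniformly random $g$ halves
$\Delta$ in expectation, as Lemma~\ref{lem:d}(ii) and~(iii) show.
Theorem~\ref{thm:step} says that a random subproduct of the generators
and the elements already found does the same job, with $383/384$ in place
of $1/2$. The order $\log|G|$ for the length of the cube is best
possible, since a cube of length $t$ takes at most $2^t$ values. The
constant $384$ has not been optimized, and it is still too large to
justify the short cubes used in practice.

\end{document}
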